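\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\CP}{\mathsf{CP}}

\title{The Approximability of $A$-Optimal Design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $A$-optimal design problem asks for $k$ out of $n$ given vectors $v_1,\dots,v_n\in\R^d$ for which $\tr\big(\sum_{i\in S}v_iv_i^\top\big)^{-1}$ is as small as possible, where $S$ is the chosen set. Nikolov, Singh and Tantipongpipat obtained the approximation ratio $\frac{k}{k-d+1}$ when a vector may be chosen repeatedly. We give a deterministic algorithm that achieves this ratio without repetitions, for every $k\ge d$. We also show that the ratio is optimal up to a lower order term: for every $\epsilon>0$, approximation within $\frac{k-d^{\epsilon}}{k-d+1}$ is $\NP$-hard, with or without repetitions. For $k=d$ this raises the hardness factor from a constant to $d-d^\epsilon$, against an upper bound of $d$.

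The algorithm rounds a fractional solution by repeatedly raising its smallest weights and deleting one vector. The same method extends the known guarantees for $D$-optimal design and the generalized ratio objective to the setting without repetitions. For $E$-optimal design it gives the ratio $\big(1-\frac{d-1}{\sqrt{kd}}\big)^{-2}$, which for $k>d\geq 2$ is an improvement even when repetitions are allowed.
\end{abstract}

\section{Introduction}

Choosing a few vectors from a large collection so that every direction remains well covered is a basic task in statistics and numerical linear algebra. Its classical instance is the design of experiments~\cite{Puk}. Each of the vectors $v_1,\dots,v_n\in\R^d$ describes a linear measurement of an unknown parameter, corrupted by independent noise of unit variance, and only $k$ measurements can be afforded. If the measurements in $S$ are made, the least squares estimate has covariance matrix $M(S)^{-1}$, where
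\[
M(S)=\sum_{i\in S}v_iv_i^\top .
\]

In the \emph{$A$-optimal design problem} the goal is to minimize the mean squared error $\tr M(S)^{-1}$ over sets $S\subseteq[n]$ of size $k$, where $d\le k\le n$. In the problem \emph{with repetitions}, $S$ may be a multiset. That version reduces to the one without repetitions by listing every vector $k$ times. Minimizing $(\det M(S))^{-1/d}$ or the operator norm $\|M(S)^{-1}\|$ instead gives $D$- or $E$-optimal design. These problems also arise in sensor selection~\cite{JB} and column subset selection~\cite{dHM,AB}. We assume that the input vectors span $\R^d$, and we give infinite cost to a singular $M(S)$.

Nikolov, Singh and Tantipongpipat~\cite{NST} used proportional volume sampling to round the natural convex relaxation of $A$-optimal design. With repetitions they obtained the ratio $\frac{k}{k-d+1}$, which equals the integrality gap. Without repetitions they obtained $d$ for $k=d$, and $1+\epsilon$ for $k=\Omega(\frac d\epsilon+\frac1{\epsilon^2}\log\frac1\epsilon)$. Lau and Zhou~\cite{LZ} later weakened the last condition to $k=\Omega(d/\epsilon)$. On the negative side, \cite{NST} proved $\NP$-hardness of approximation within some constant factor for $k=d$. This left two questions. Does forbidding repetitions make the ratio worse? And can an efficient algorithm do substantially better than the relaxation? We show that the answer to both is no, assuming $\mathsf P\ne\NP$ for the second.

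\subsection{Our Contributions and Results}

Table~\ref{tab} compares our results with earlier work. We call $x\in[0,1]^n$ with $\sum_ix_i=k$ a \emph{fractional solution}, and write $M(x)=\sum_ix_iv_iv_i^\top$. Statements about polynomial time refer to rational inputs.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|l|}
\hline
Problem & This paper & Earlier work\\\hline
$A$-optimal & $\dfrac{k}{k-d+1}$ &
\begin{tabular}{@{}l@{}}
the same ratio for $k=d$, or with repetitions \cite{NST}\\
$1+\frac{d(d+1)}{2(k-d+1)}$ \cite{WYS}; \ $1+\epsilon$ for $k=\Omega(d/\epsilon)$ \cite{LZ}
\end{tabular}\\\hline
$A$-optimal, hardness & $\frac{k-d^\epsilon}{k-d+1}$ & some constant $c>1$ for $k=d$ \cite{NST}\\\hline
$D$-optimal & $k\Big(\frac{(k-d)!}{k!}\Big)^{1/d}$ &
\begin{tabular}{@{}l@{}}
the same ratio with repetitions \cite{SX,LWZ}\\
$e$ \cite{SX}; \ $\frac{k}{k-d-1}$ \cite{LZ}
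\end{tabular}\\\hline
$E$-optimal & $\Big(1-\frac{d-1}{\sqrt{kd}}\Big)^{-2}$ &
\begin{tabular}{@{}l@{}}
$\big(1-\sqrt{(d-1)/k}\,\big)^{-2}$ with repetitions \cite{LWZ}\\
$1+\epsilon$ for $k=\Omega(d/\epsilon^2)$ \cite{ALSW}
\end{tabular}\\\hline
\end{tabular}
\caption{Approximation ratios and hardness factors. Entries are without repetitions unless marked otherwise. Our algorithms work for all $k\ge d$.}
\label{tab}
\end{table}

Our first result is a rounding theorem for the whole range of $k$.

\begin{theorem}\label{thm:A}
Let $k\ge d$, and let $x$ be a fractional solution with $M(x)\succ0$. A deterministic algorithm using $O(n^2d^2)$ arithmetic operations finds a set $S\subseteq[n]$ of size $k$ with
\[
\tr M(S)^{-1}\le\frac{k}{k-d+1}\,\tr M(x)^{-1}.
\]
Consequently, $A$-optimal design without repetitions has a deterministic polynomial time $\frac{k}{k-d+1}$-approximation algorithm.
\end{theorem}

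The theorem is proved in Section~\ref{sec:A}. The integrality gap instances of~\cite{NST} are valid without repetitions, so it determines the gap.

\begin{corollary}
For all $k\ge d$, the convex relaxation of $A$-optimal design without repetitions has integrality gap exactly $\frac k{k-d+1}$.
\end{corollary}

Our second result, proved in Section~\ref{sec:hard}, turns this integrality gap into hardness of approximation.

\begin{theorem}\label{thm:hard}
Fix $0<\epsilon<1$ and a polynomial time computable integer function $k(\cdot)$ with $d\le k(d)\le d^{O(1)}$. On instances with $k=k(d)$, it is $\NP$-hard to approximate $A$-optimal design within the factor
\[
\frac{k-d^{\epsilon}}{k-d+1}.
\]
This holds with and without repetitions, and it also holds for $E$-optimal design.
\end{theorem}

The two theorems agree up to a factor of $1-d^\epsilon/k$. They also locate the budget at which a $(1+\epsilon)$-approximation becomes possible. One can be computed when $k\ge(1+\frac1\epsilon)(d-1)$, while computing one is $\NP$-hard for $k=\lceil cd\rceil$ and any rational constant $1\le c<1+\frac1\epsilon$.

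The term $d^\epsilon$ relies on a recent preprint of Hair and Sahai~\cite{HS} on the minimum distance problem. Starting from the classical hardness of exact cover~\cite{BGLR,ABSS} instead, the same reduction gives the factor $\frac{k-\epsilon d}{k-d+1}$ for every $\epsilon>0$. This already shows that Theorem~\ref{thm:A} is asymptotically optimal.

\paragraph{The $k\le d$ case.}
For $k\le d$, \cite{NST} give a $k$-approximation for minimizing the sum of the reciprocals of the $k$ largest eigenvalues of $M(S)$. Appending zero coordinates to our hard instances with $k=d$ shows that the factor $k-k^\epsilon$ is $\NP$-hard for this problem.

\paragraph{$E$-optimality.}
Lau, Wang and Zhou~\cite{LWZ} used interlacing polynomials to obtain guarantees for $A$-, $D$- and $E$-optimal design with repetitions for every $k\ge d$, and left the setting without repetitions open. Our method, which is different from theirs, gives all three guarantees in that setting and improves the third.

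\begin{theorem}\label{thm:E}
Let $k\ge d$, and let $x$ be a fractional solution with $M(x)\succ0$. In deterministic polynomial time one can find a set $S\subseteq[n]$ of size $k$ with
\[
M(S)\succeq\Big(1-\frac{d-1}{\sqrt{kd}}\Big)^2M(x).
\]
\end{theorem}

For $d\ge2$ this constant is strictly larger than the constant $(1-\sqrt{(d-1)/k})^2$ of~\cite{LWZ}. At $k=d$ it gives the ratio $d^2$, which also follows from~\cite{NST}. We do not close the gap between this ratio and the hardness factor $d-d^\epsilon$.

\paragraph{General Objectives.}
Let $E_j(M)$ be the $j$-th elementary symmetric polynomial of the eigenvalues of $M$, with $E_0=1$. The generalized ratio objective of~\cite{NST} is $(E_{l'}(M(S))/E_l(M(S)))^{1/(l-l')}$. It is the $A$-objective for $(l',l)=(d-1,d)$ and the $D$-objective for $(l',l)=(0,d)$.

\begin{theorem}\label{thm:ratio}
Let $0\le l'<l\le\min\{d,k\}$, and let $x$ be a fractional solution such that $M(x)$ has rank at least $l$. In deterministic polynomial time one can find a set $S\subseteq[n]$ of size $k$ with
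\[
\frac{E_{l'}(M(S))}{E_l(M(S))}\le\Bigg(\prod_{j=l'}^{l-1}\frac{k}{k-j}\Bigg)\frac{E_{l'}(M(x))}{E_l(M(x))}.
\]
In particular, for $k\ge d$ one can achieve $\det M(S)\ge\frac{k!}{(k-d)!\,k^d}\det M(x)$.
\end{theorem}

This is the constant that the analysis in~\cite{NST} yields with repetitions. Theorems~\ref{thm:E} and~\ref{thm:ratio} are proved in Section~\ref{sec:gen}. They give the ratios in Table~\ref{tab}, up to the accuracy with which the relaxations are solved.

\subsection{Related Work}

Greedy deletion of vectors was analyzed by de Hoog and Mattheij~\cite{dHM} and by Avron and Boutsidis~\cite{AB}. It has ratio $\frac{n-d+1}{k-d+1}$. Its randomized counterpart is the reverse iterative volume sampling of Derezi\'nski and Warmuth~\cite{DW}. Wang, Yu and Singh~\cite{WYS} apply greedy deletion to the support of a sparse fractional solution. Our deletion step uses the same rank-one update and averaging argument as these works. The difference is that we keep the fractional weights and raise the small ones between deletions.

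Elimination of one item at a time under a growing threshold appears in survey sampling, in Till\'e's procedure~\cite{Til} and in VarOpt sampling~\cite{CDKLT}. Their thresholds are the case $p=0$ of the schedule in Section~\ref{sec:frame}. The parameter $p$ is what makes the schedule suitable for matrices.

Other approaches to optimal design include regret minimization~\cite{ALSW} and local search~\cite{MSTX,LZ}. Our proof of Theorem~\ref{thm:E} uses the lower barrier function of Batson, Spielman and Srivastava~\cite{BSS}. This function has also been used for column selection without a fractional solution~\cite{AB,KO}.

Hardness of $E$-optimal design was studied by \c{C}ivril and Magdon-Ismail~\cite{CM}. \v{C}ern\'y and Hlad\'ik~\cite{CH} proved $\NP$-completeness for $c$-optimal design, in which only the variance in one direction counts. Our hard instances likewise have one direction that dominates the cost. Bansal and Xu~\cite{BX} recently showed that under partition constraints $A$- and $E$-optimal design are hard to approximate even within exponential factors. Their reduction, like ours, encodes a linear system using vectors of very different lengths. It relies on the partition constraint to force the shape of a solution, which a cardinality constraint cannot do. We use instead a rank-preserving projection of Gabizon and Raz~\cite{GR}, of the kind used to truncate linear matroids~\cite{LMPS}.

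\section{Approximation via Raising and Deleting}\label{sec:frame}

In this section we describe the rounding procedure and prove the two lemmas behind its analysis. The convex relaxation of $A$-optimal design is
\begin{equation}\label{eq:CP}
\CP=\min\Big\{\tr M(x)^{-1}\ :\ \sum_{i=1}^nx_i=k,\quad 0\le x_i\le1\ \text{ for all } i\in[n]\Big\}.
\end{equation}
Indicator vectors of sets of size $k$ are feasible, so $\CP$ is at most the integral optimum $\OPT$.

\subsection{Raising the Floor}

Fix a fractional solution $x$ and a real parameter $p$ with $0\le p<k$.

\begin{definition}
A \emph{state} is a pair $(S,w)$, where $S\subseteq[n]$ and $w>0$. We call $w$ the \emph{floor}, and $\max\{x_i,w\}$ the \emph{weight} of $i\in S$. The \emph{matrix} and the \emph{mass} of the state are
\[
M(S,w)=\sum_{i\in S}\max\{x_i,w\}\,v_iv_i^\top,
\qquad
W(S,w)=\sum_{i\in S}\max\{x_i,w\}-pw .
\]
\end{definition}

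Every weight is at least $w$, so
\begin{equation}\label{eq:mass}
W(S,w)\ge(|S|-p)\,w .
\end{equation}
For $A$-optimal design we will take $p=d-1$. The intuition is that up to $d-1$ vectors of small weight may be needed only to keep the matrix invertible. They cannot be deleted, and raising their weights does not help, so the mass leaves them out.

Each iteration raises the floor just enough that deleting one vector restores the mass.

\begin{lemma}\label{lem:raise}
Let $(S,w)$ be a state with $|S|>k$. There is a unique $t>w$ such that
\begin{equation}\label{eq:t}
W(S,t)=W(S,w)+t .
\end{equation}
For $i\in S$ put $z_i=\max\{x_i,w\}$, $y_i=\max\{x_i,t\}$ and $\delta_i=1-z_i/y_i$. Then:
\begin{enumerate}
\item[(a)] $\delta_j>0$ if and only if $x_j<t$, and in that case $W(S\setminus\{j\},t)=W(S,w)$;
\item[(b)] $0\le\delta_i\le1-w/t$ for all $i\in S$, and $\sum_{i\in S}\delta_i=1+p(1-w/t)$;
\item[(c)] if $b_i\ge0$ for all $i\in S$ and $\sum_{i\in S}b_i\le p$, then $\sum_{i\in S}\delta_i(1-b_i)\ge1$.
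\end{enumerate}
\end{lemma}

\begin{proof}
The function $t\mapsto W(S,t)-W(S,w)-t$ is convex and piecewise linear. It is negative at $t=w$, and its slope for large $t$ is $|S|-p-1>0$. Hence it has exactly one zero in $(w,\infty)$.

If $x_i\ge t$, then $y_i=z_i$. If $x_i<t$, then $y_i=t$ and $w\le z_i<t$. This gives (a) and the bounds on $\delta_i$. It also shows that $t\delta_i=y_i-z_i$ for every $i$, so
\[
t\sum_{i\in S}\delta_i=W(S,t)-W(S,w)+p(t-w)=t+p(t-w).
\]
This completes (b). Part (c) follows because $\sum_i\delta_ib_i\le p(1-w/t)$.
\end{proof}

Algorithm~\ref{alg:main} chooses the vector to delete by means of a potential function $\Phi$, which maps matrices to $\R\cup\{\infty\}$.

\begin{algorithm}
\caption{Raise and delete}\label{alg:main}
\begin{algorithmic}[1]
\State Input: vectors $v_1,\dots,v_n$, a fractional solution $x$, a parameter $0\le p<k$, and a potential $\Phi$.
\State Set $S\gets\{i:x_i>0\}$ and $w\gets\min_{i\in S}x_i$.
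\While{$|S|>k$}
\State Find the $t>w$ that satisfies \eqref{eq:t}.
\State Among the $j\in S$ with $x_j<t$, choose one that minimizes $\Phi(M(S\setminus\{j\},t))$.
\State Set $S\gets S\setminus\{j\}$ and $w\gets t$.
\EndWhile
\State Output $S$.
\end{algorithmic}
\end{algorithm}

The initial state has matrix $M(x)$ and mass at most $k$. It has $|S|\ge k$, since all $x_i\le1$. By Lemma~\ref{lem:raise}, a candidate $j$ always exists and the mass never changes. In the final state $|S|=k$, so \eqref{eq:mass} gives $w\le\frac k{k-p}$. Since also $x_i\le1\le\frac k{k-p}$, the final state satisfies
\begin{equation}\label{eq:final}
M(S)\succeq\frac{k-p}{k}\,M(S,w).
\end{equation}

\subsection{Deleting a Vector}

The next lemma says when the gain from raising the weights pays for a deletion. Its hypothesis is the conclusion of Lemma~\ref{lem:raise}(c).

\begin{lemma}\label{lem:delete}
Let $Z\succ0$ and $Y=Z+\sum_{i\in S}\delta_iu_iu_i^\top$, where $u_i\in\R^d$ and $\delta_i\ge0$. Define
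\[
b_i=u_i^\top\Big(Y^{-1}-\frac{Y^{-2}}{\tr Y^{-1}}\Big)u_i .
\]
Then $b_i\ge0$ for all $i$. If $\sum_{i\in S}\delta_i(1-b_i)\ge1$, then there is a $j$ with $\delta_j>0$ such that $Y-u_ju_j^\top\succ0$ and
\[
\tr\big(Y-u_ju_j^\top\big)^{-1}\le\tr Z^{-1}.
\]
\end{lemma}

\begin{proof}
Every eigenvalue of $Y^{-1}$ is at most $\tr Y^{-1}$, so $b_i\ge0$. Put
\[
a_i=\frac{u_i^\top Y^{-2}u_i}{\tr Y^{-1}}\ge0,\qquad
\tau_i=u_i^\top Y^{-1}u_i=a_i+b_i,\qquad
\bar a=\sum_{i\in S}\delta_ia_i .
\]
Then $\tr(Y^{-1}ZY^{-1})=(1-\bar a)\tr Y^{-1}$. The Cauchy--Schwarz inequality for the matrices $Y^{-1}Z^{1/2}$ and $Z^{-1/2}$ gives $(\tr Y^{-1})^2\le\tr(Y^{-1}ZY^{-1})\tr Z^{-1}$. Hence $\bar a<1$ and
\begin{equation}\label{eq:gain}
\tr Y^{-1}\le(1-\bar a)\tr Z^{-1}.
\end{equation}

Let $J=\{i\in S:\delta_i>0,\ \tau_i<1\}$. By the hypothesis,
\[
\sum_{i\in J}\delta_i(1-\tau_i)\ \ge\ \sum_{i\in S}\delta_i(1-\tau_i)\ =\ \sum_{i\in S}\delta_i(1-b_i)-\bar a\ \ge\ 1-\bar a\ >\ 0 .
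\]
Since $\sum_{i\in J}\delta_ia_i\le\bar a$, some $j\in J$ has $\frac{a_j}{1-\tau_j}\le\frac{\bar a}{1-\bar a}$. As $\tau_j<1$, the matrix $Y-u_ju_j^\top$ is positive definite. The Sherman--Morrison formula and \eqref{eq:gain} now give
\[
\tr\big(Y-u_ju_j^\top\big)^{-1}=\Big(1+\frac{a_j}{1-\tau_j}\Big)\tr Y^{-1}\le\frac{\tr Y^{-1}}{1-\bar a}\le\tr Z^{-1}.\qedhere
\]
\end{proof}

\section{Approximating $A$-Optimal Design without Repetitions}\label{sec:A}

In this section we prove Theorem~\ref{thm:A}. We bound the loss in the rounding first, and then turn to the running time.

\subsection{$\frac{k}{k-d+1}$-approximation for all $k\ge d$}

Run Algorithm~\ref{alg:main} with $p=d-1$ and $\Phi(M)=\tr M^{-1}$. We claim that $\Phi(M(S,w))$ never increases. Consider an iteration that starts with $M(S,w)\succ0$. In the notation of Lemma~\ref{lem:raise}, set
\[
u_i=\sqrt{y_i}\,v_i,\qquad Z=M(S,w),\qquad Y=M(S,t)=\sum_{i\in S}u_iu_i^\top .
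\]
Then $Y=Z+\sum_i\delta_iu_iu_i^\top$. The numbers $b_i$ of Lemma~\ref{lem:delete} are nonnegative, and
\[
\sum_{i\in S}b_i=\tr\Big(Y\Big(Y^{-1}-\frac{Y^{-2}}{\tr Y^{-1}}\Big)\Big)=d-1=p .
\]
By Lemma~\ref{lem:raise}(c), Lemma~\ref{lem:delete} applies. The index $j$ it provides has $x_j<t$, and $Y-u_ju_j^\top=M(S\setminus\{j\},t)$. This proves the claim.

By \eqref{eq:final} and the claim, the final state satisfies
\[
\tr M(S)^{-1}\le\frac k{k-d+1}\tr M(S,w)^{-1}\le\frac k{k-d+1}\tr M(x)^{-1}.
\]

\subsection{Efficient Implementation}

There are at most $n-k$ iterations. After sorting the $x_i$ once, we can find $t$ by a linear scan. If $\nu=|\{i\in S:x_i<t\}|$, then \eqref{eq:t} reads
\begin{equation}\label{eq:tformula}
(\nu-p-1)\,t=W(S,w)-\sum_{i\in S:\,x_i\ge t}x_i .
\end{equation}
The coefficient $\nu-p-1$ is positive, because it is the left derivative at its zero of the convex function in the proof of Lemma~\ref{lem:raise}. Since the mass is constant, every floor has polynomial encoding length. Forming and inverting $M(S,t)$ takes $O(nd^2)$ operations, and each candidate $j$ is then evaluated in $O(d^2)$ operations by the Sherman--Morrison formula. No square roots are needed. Thus the rounding uses $O(n^2d^2)$ arithmetic operations and runs in polynomial time.

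The program \eqref{eq:CP} can only be solved approximately, but this does not affect the ratio. Scale the input to be integral, and let $\Lambda=\det M([n])$ and $\alpha=\frac k{k-d+1}\le k$. With the ellipsoid method~\cite{GLS} we can find in polynomial time a fractional solution of value less than $\CP+(k\Lambda)^{-2}$. (To keep the objective and its gradient bounded, one may add the constraints $x_i\ge\eta k/n$ for an exponentially small $\eta$. This increases the optimum by a factor of at most $\frac1{1-\eta}$.) Rounding then gives
\[
\tr M(S)^{-1}<\alpha\,\OPT+\frac1{k\Lambda^2}.
\]
The numbers $\tr M(S)^{-1}$ and $\alpha\,\OPT$ are rational, with denominators at most $\Lambda$ and $k\Lambda$ respectively. If they are different, they differ by at least $1/(k\Lambda^2)$. Hence $\tr M(S)^{-1}\le\alpha\,\OPT$, and Theorem~\ref{thm:A} is proved.\qed

\section{Generalizations}\label{sec:gen}

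In this section we adapt the method to the $E$-objective and to the generalized ratio objective.

\subsection{$E$-Optimal Design}

For the $E$-objective we keep the matrix above a fixed barrier, at the price of a larger value of $p$.

\begin{proof}[Proof of Theorem~\ref{thm:E}]
Let $X=M(x)$, and set
\[
\sigma=\sqrt{d/k}\in(0,1],\qquad \ell=1-\sigma,\qquad p=\frac{d-1}{\sigma}<\sqrt{kd}\le k .
\]
Run Algorithm~\ref{alg:main} with $\Phi(M)=\tr\big(X(M-\ell X)^{-1}\big)$ if $M\succ\ell X$, and $\Phi(M)=\infty$ otherwise. All numbers lie in $\Q(\sqrt{kd})$, so the algorithm runs in polynomial time as before. The potential is unchanged when each $v_i$ is replaced by $X^{-1/2}v_i$. For the analysis we may therefore assume $X=I$.

We claim that every state has $\Phi(M(S,w))\le d/\sigma$. Initially equality holds. Suppose the bound holds at the start of an iteration, and set
\[
u_i=\sqrt{y_i}\,v_i,\qquad Z=M(S,w)-\ell I,\qquad Y=M(S,t)-\ell I .
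\]
Again $Y=Z+\sum_i\delta_iu_iu_i^\top$, and so $\tr Y^{-1}\le\tr Z^{-1}\le d/\sigma$. Using $\sum_iu_iu_i^\top=Y+\ell I$ and $\tr Y^{-2}\ge(\tr Y^{-1})^2/d$, we obtain
\begin{align*}
\sum_{i\in S}b_i
&=d-1+\ell\Big(\tr Y^{-1}-\frac{\tr Y^{-2}}{\tr Y^{-1}}\Big)\\
&\le d-1+\ell\,\frac{d-1}{d}\,\tr Y^{-1}
\ \le\ (d-1)\Big(1+\frac\ell\sigma\Big)=p .
\end{align*}
By Lemmas~\ref{lem:raise} and~\ref{lem:delete}, the potential does not increase in this iteration. This proves the claim.

In the final state, every eigenvalue of $M(S,w)-\ell I$ is therefore at least $\sigma/d$. By \eqref{eq:final},
\[
\lambda_{\min}(M(S))\ge\Big(1-\frac pk\Big)\Big(1-\sigma+\frac\sigma d\Big)=\Big(1-\frac{d-1}{\sqrt{kd}}\Big)^2 .\qedhere
\]
\end{proof}

\subsection{The Generalized Ratio Objective}

Let $r=l-l'$ and $p=l'$. For a nonnegative weight vector $y$ such that $M(y)=\sum_iy_iv_iv_i^\top$ has rank at least $l$, define
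\[
F(y)=\frac{E_l(M(y))}{E_{l'}(M(y))}>0 .
\]
We use the theorem of Bullen and Marcus~\cite{BM}, which extends an inequality of Marcus and Lopes~\cite{ML}: the function $(E_l(M)/E_{l'}(M))^{1/r}$ is concave on positive definite matrices. By continuity it is concave on positive semidefinite matrices of rank at least $l$.

Suppose the vectors in $S$ have rank at least $l$. Then $F^{1/r}$ is positive and concave on the open orthant $\R_{>0}^S$, and hence it is nondecreasing in each coordinate. For $y$ in this orthant, put
\begin{equation}\label{eq:ab}
a_i=y_i\frac{\partial}{\partial y_i}\log F(y)\ge0,
\qquad
b_i=y_i\frac{\partial}{\partial y_i}\log E_{l'}(M(y)).
\end{equation}
By the Cauchy--Binet formula, $E_j(M(y))$ is a homogeneous polynomial of degree $j$ in $y$, has nonnegative coefficients, and is affine in each $y_i$. Therefore $0\le b_i\le1$, $\sum_ib_i=l'$ and $\sum_ia_i=r$. Setting $y_j$ to zero multiplies $E_{l'}$ by $1-b_j$ and $E_l$ by $1-a_j-b_j$. If $b_j<1$, it thus multiplies $F$ by $1-\frac{a_j}{1-b_j}$.

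Algorithm~\ref{alg:ratio} raises the floor as before, but it skips the deletion when every candidate is too costly.

\begin{algorithm}
\caption{Raise and delete for the generalized ratio objective}\label{alg:ratio}
\begin{algorithmic}[1]
\State Set $p\gets l'$, $S\gets\{i:x_i>0\}$ and $w\gets\min_{i\in S}x_i$.
\While{$|S|>k$}
\State Find the $t>w$ that satisfies \eqref{eq:t}, and evaluate \eqref{eq:ab} at the weights $y$ of $(S,t)$.
\State Among the $j\in S$ with $x_j<t$ and $b_j<1$, choose one that minimizes $\theta=a_j/(1-b_j)$.
\State Let $\theta_0=rt/W(S,t)$. If $\theta\le\theta_0$, set $S\gets S\setminus\{j\}$.
\State Set $w\gets t$.
\EndWhile
\State Output $S$.
\end{algorithmic}
\end{algorithm}

Define $\Psi(W,w)=\prod_{i=0}^{r-1}(W-iw)$. A state with $|S|\ge k$ has $W(S,w)\ge rw$ by \eqref{eq:mass}, so all factors of $\Psi(W(S,w),w)$ are positive.

\begin{lemma}\label{lem:potential}
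Throughout Algorithm~\ref{alg:ratio} the vectors in $S$ have rank at least $l$. Neither the mass nor the quantity $F(z)/\Psi(W(S,w),w)$ ever decreases, where $z$ is the weight vector of the state $(S,w)$.
\end{lemma}

\begin{proof}
Consider an iteration that starts with rank at least $l$. Write $W=W(S,w)$ and $W'=W(S,t)=W+t$. Lemma~\ref{lem:raise}(c) gives $\sum_i\delta_i(1-b_i)\ge1$. Hence a candidate $j$ exists, and
\[
\sum_{i\in S}\delta_ia_i\ge\theta\sum_{i\in S}\delta_i(1-b_i)\ge\theta .
\]
The concave function $F^{1/r}$ lies below its tangent plane at $y$, which says that $F(z)^{1/r}\le F(y)^{1/r}\big(1-\frac1r\sum_i\delta_ia_i\big)$. So $\theta<r$ and
\begin{equation}\label{eq:Fgain}
\frac{F(y)}{F(z)}\ge\Big(1-\frac\theta r\Big)^{-r}.
\end{equation}
Next, $W(S,t)/t=\sum_{i\in S}\max\{x_i/t,1\}-p$ is nonincreasing in $t$. Thus $t/W'\ge w/W$, and
\begin{equation}\label{eq:Psi}
\frac{\Psi(W',t)}{\Psi(W,w)}\le\Big(\frac{W'}W\Big)^r=\Big(1-\frac{\theta_0}r\Big)^{-r}.
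\end{equation}

If $\theta>\theta_0$, the new state is $(S,t)$. Its mass is $W'>W$, and the lemma follows by comparing \eqref{eq:Fgain} with \eqref{eq:Psi}.

Suppose that $\theta\le\theta_0$. By \eqref{eq:mass} we have $W'\ge(r+1)t$, so $\theta_0<1$. The new state has mass $W$ and floor $t$. Its value of $F$ is $(1-\theta)F(y)>0$, so the rank remains at least $l$. Moreover,
\[
\Psi(W,t)=\frac{W'-rt}{W'}\,\Psi(W',t)=(1-\theta_0)\,\Psi(W',t).
\]
By \eqref{eq:Fgain} and \eqref{eq:Psi}, the iteration multiplies $F/\Psi$ by at least $\kappa(\theta)/\kappa(\theta_0)$, where $\kappa(\theta)=(1-\theta)(1-\theta/r)^{-r}$. On $[0,1)$ we have $(\log\kappa)'=\frac1{1-\theta/r}-\frac1{1-\theta}\le0$, so this factor is at least $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
We first bound the running time. Let $w_0\le1$ be the initial floor. If $t>1$ in some iteration, then $x_i<t$ for all $i\in S$, and
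\[
\theta\le\frac{\sum_ia_i}{\sum_i(1-b_i)}=\frac r{|S|-l'}=\theta_0 .
\]
So a deletion can be skipped only when $t\le1$. By Lemma~\ref{lem:raise}(b), every iteration has $1\le n(1-w/t)$, that is, $w\le(1-\frac1n)t$. Hence there are at most $n+n\ln(1/w_0)$ iterations. Each of them increases the mass by at most $1$. By \eqref{eq:tformula}, each multiplies a common denominator of the weights by an integer that is at most $n$. All floors therefore have polynomial encoding length. The numbers $a_i$ and $b_i$ can be read off the characteristic polynomials of $M(S,t)$ and $M(S\setminus\{i\},t)$, so the algorithm runs in polynomial time.

The initial mass $k-l'w_0$ lies between $k-l'$ and $k$. In particular, the initial value of $F/\Psi$ is at least $F(x)/k^r$. Let the final state be $(S,w)$, with weights $z$ and mass $W$, and put $c=\max\{1,w\}$. We have $W\ge k-l'$ by Lemma~\ref{lem:potential} and $W\ge(k-l')w$ by \eqref{eq:mass}. Hence $W-iw\ge(k-l'-i)c$ for $0\le i<r$. All weights are at most $c$, and $F$ is monotone and homogeneous of degree $r$. Writing $1_S$ for the indicator vector of $S$, we conclude from Lemma~\ref{lem:potential} that
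\[
F(1_S)\ge\frac{F(z)}{c^r}\ge\frac{F(x)}{k^r}\cdot\frac{\Psi(W,w)}{c^r}\ge F(x)\prod_{j=l'}^{l-1}\frac{k-j}{k}.\qedhere
\]
\end{proof}

\section{Hardness of Approximation}\label{sec:hard}

In this section we prove Theorem~\ref{thm:hard}. In the integrality gap instance of~\cite{NST}, the cost is governed by one coordinate, and every integral solution must spend $d-1$ vectors on the other coordinates. We construct instances in which it is hard to tell whether $d-1$ vectors must be spent in this way or whether far fewer suffice. We reduce from the following promise problem.

\begin{definition}
An instance of \emph{Gap Sparse Solution} consists of a matrix $A\in\Z^{m\times N}$, a nonzero vector $c\in\Z^m$, and integers $1\le s<D$. It is a YES instance if $c$ lies in the real span of at most $s$ columns of $A$. It is a NO instance if $c$ does not lie in the span of any set of fewer than $D$ columns.
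\end{definition}

We use two known results.

\begin{theorem}[\cite{BGLR}; see also \cite{ABSS}]\label{thm:cover}
Fix an integer $\gamma\ge2$. Given a set system and an integer $s$, it is $\NP$-hard to distinguish the case in which at most $s$ of the sets partition the ground set from the case in which every cover of the ground set uses at least $\gamma s$ sets.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.6]{HS}, for the field $\R$}]\label{thm:HS}
Fix $0<\eta<1$. Given an integer matrix $H$ with $N$ columns and a positive integer $R$, it is $\NP$-hard to distinguish the case in which some nonzero vector in the real kernel of $H$ has at most $R$ nonzero entries from the case in which every such vector has more than $N^{1-\eta}R$ nonzero entries.
\end{theorem}

Twice below we use the fact that a positive integer root of a nonzero integer polynomial divides its lowest nonzero coefficient. In particular, an integer that exceeds the absolute values of all coefficients is not a root.

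\begin{lemma}\label{lem:sparse}
Fix $0<\epsilon<1$. Gap Sparse Solution is $\NP$-hard on instances with $s+1<\epsilon D$ by Theorem~\ref{thm:cover}, and on instances with $s+1<D^\epsilon$ by Theorem~\ref{thm:HS}. In both cases we may assume that $A$ has rank at least $D$.
\end{lemma}

\begin{proof}
For the first claim, let $A$ be the incidence matrix of the set system, let $c$ be the all-ones vector, and let $D=\gamma s$ with $\gamma>2/\epsilon$. The columns of a partition sum to $c$, and any columns whose span contains $c$ form a cover.

For the second claim, take $\eta=\epsilon/3$. If $R\ge N^\eta$, the second case of Theorem~\ref{thm:HS} holds exactly when the kernel is trivial, which is easy to test. So assume $R<N^\eta$, and put $s=R$ and $D=\lceil N^{1-\eta}\rceil$. For large $N$ we have $s+1<N^{2\eta}\le D^\epsilon$. Choose an integer $Q\ge2$ of polynomial length that exceeds the absolute values of all subdeterminants of $H$. Let $A$ be $H$ with the row $(Q,Q^2,\dots,Q^N)$ appended, and let $c=(0,\dots,0,1)^\top$.

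Every solution of $A\beta=c$ is a nonzero vector in the kernel of $H$, so the second case gives a NO instance. In the first case, take a nonzero kernel vector $\beta$ of smallest support. By Cramer's rule we can scale it so that its nonzero entries are, up to sign, subdeterminants of $H$ (the empty one being $1$). Then $\sum_j\beta_jQ^j\ne0$, so a multiple of $\beta$ solves $A\beta=c$, and we have a YES instance.

Finally, if $A$ has rank less than $D$, then an instance is a NO instance exactly when $c$ is outside the column space of $A$. Such instances can be decided directly.
\end{proof}

We next reduce the number of rows to exactly $D$. After this step, representing the target in a NO instance requires a full basis. The construction is that of~\cite{GR}, and we include a proof over the integers.

\begin{lemma}\label{lem:project}
Let $D,m,G$ be positive integers and let $Q=(DmG)^D+1$. Let $P$ be the $D\times m$ matrix with entries $P_{ij}=Q^{ij}$. Suppose that $B\in\Z^{m\times\rho}$ has rank $\rho\le D$ and entries of absolute value at most $G$. Then the first $\rho$ rows of $PB$ form an invertible matrix.
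\end{lemma}

\begin{proof}
Associate with column $t$ of $B$ the polynomial $\pi_t(X)=\sum_{j=1}^mB_{jt}X^j$. The determinant in question is the value at $Q$ of the polynomial $\Pi(X)=\det\big(\pi_t(X^i)\big)_{i,t\in[\rho]}$. The coefficients of $\Pi$ are integers of absolute value at most $\rho!\,(mG)^\rho<Q$. So it suffices to show that $\Pi$ is not the zero polynomial.

Invertible column operations on $B$ multiply $\Pi$ by a nonzero constant. We may therefore assume that the $\pi_t$ have degrees $j_1<\dots<j_\rho$. The term of the determinant indexed by a permutation $\omega$ has degree $\sum_t\omega(t)j_t$. By the rearrangement inequality, the identity is the only permutation that maximizes this sum. Its leading term cannot cancel.
\end{proof}

The next lemma is the reduction.

\begin{lemma}\label{lem:reduction}
Let $(A,c,s,D)$ be an instance of Gap Sparse Solution in which $A$ has rank at least $D$. Let $d=D+1$ and $k\ge d$. In time polynomial in $k$ and the size of the instance, one can construct a list of integer vectors spanning $\R^d$ such that:
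\begin{itemize}
\item for a YES instance, some set $S$ of $k$ distinct indices has $\tr M(S)^{-1}\le\frac1{k-s-1}$;
\item for a NO instance, every multiset $S$ of $k$ indices has $\lambda_{\min}(M(S))\le k-d+1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $G$ be the largest absolute value of an entry of $A$ or $c$, and take $P$ from Lemma~\ref{lem:project}. Let $q_1,\dots,q_N\in\Z^D$ be the columns of $PA$, and let $b=Pc$. Let $\Gamma\ge1$ be the largest absolute value of an entry of these vectors, and put
\[
\Delta=(D\Gamma)^D,\qquad L=2k\Delta^2,\qquad h=k-s\ \ge\ D-s+1\ \ge\ 2 .
\]
Then $D\le\Delta$ and $\|b\|\le\Delta$. By Cramer's rule, an invertible integer matrix of order at most $D$ with entries bounded by $\Gamma$ has an inverse of Frobenius norm at most $\Delta$.

Let $e_1,\dots,e_D$ be the standard basis of $\R^D$. Define $g_1,\dots,g_h\in\Z^D$ by
\[
g_i=\begin{cases}
e_{s+i}&\text{if } i\le D-s,\\
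-(e_{s+1}+\dots+e_D)&\text{if } i=D-s+1,\\
0&\text{otherwise.}
\end{cases}
\]
These vectors sum to zero, and $\|g_i\|^2\le D$. The design instance consists of the following vectors in $\R\times\R^D$:
\[
f_i=(1,\ L^2b+Lg_i)\quad\text{for } i\in[h],
\qquad\qquad
u_j=(0,\ L^3q_j)\quad\text{for } j\in[N].
\]
Since $D\le N$, their entries have polynomial length. The $q_j$ span $\R^D$ by Lemma~\ref{lem:project}, so the instance spans $\R^d$.

\medskip\noindent\emph{YES instances.}
Since $A$ has rank greater than $s$, there is a set $J$ of exactly $s$ linearly independent columns whose span contains $c$. Let $S$ consist of all the $f_i$ and of the $u_j$ with $j\in J$. Let $V_S$ be the $d\times k$ matrix with these columns. The pseudoinverse of a matrix of full row rank is its right inverse of least Frobenius norm. Hence
\begin{equation}\label{eq:rightinv}
V_SC=I_d\quad\Longrightarrow\quad\tr M(S)^{-1}\le\|C\|_F^2 .
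\end{equation}
We construct such a $C$.

Let $B$ be the $D\times D$ matrix with columns $(q_j)_{j\in J},g_1,\dots,g_{D-s}$. It is block triangular. Its upper left $s\times s$ block is invertible by Lemma~\ref{lem:project}, and its lower right block is the identity. So $B$ is invertible and $\|B^{-1}\|\le\Delta$. In particular, $b=\sum_{j\in J}\beta_jq_j$ with $\|\beta\|\le\Delta^2$.

The average $\bar f$ of the $f_i$ is $(1,L^2b)$, and so
\[
(1,0)=\bar f-\frac1L\sum_{j\in J}\beta_ju_j .
\]
We take the coefficients of this combination as the first column of $C$. Its squared norm is at most $\frac1h+\frac{\Delta^4}{L^2}$.

Next, $(0,q_j)=u_j/L^3$ and $(0,g_i)=(f_i-\bar f)/L$. In each of these identities the vector of coefficients has norm at most $1/L$. So there is a $k\times D$ matrix $C'$ with $V_SC'=\binom{0}{B}$ and $\|C'\|_F^2\le D/L^2$. We take $C'B^{-1}$ as the last $D$ columns of $C$. Then $V_SC=I_d$, and \eqref{eq:rightinv} gives
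\[
\tr M(S)^{-1}\le\frac1h+\frac{\Delta^4+D\Delta^2}{L^2}\le\frac1h+\frac1{2k^2}\le\frac1{h-1}.
\]

\medskip\noindent\emph{NO instances.}
Let $S$ be a multiset of size $k$, and let $J$ be the set of those $j$ for which $u_j$ is chosen. If $|J|\ge D$, then at most $k-D$ of the chosen vectors, counted with multiplicity, are among the $f_i$. The first diagonal entry of $M(S)$ is then at most $k-D=k-d+1$, and so is $\lambda_{\min}(M(S))$.

Suppose that $|J|<D$. Then $c$ is not in the span of the columns of $A$ indexed by $J$. Choose a basis of this span from among those columns, append $c$, and apply Lemma~\ref{lem:project} to the resulting matrix. Take the last row of the inverse of the square matrix that the lemma provides, and pad it with zeros. This gives $\phi\in\R^D$ with
\[
\|\phi\|\le\Delta,\qquad \phi^\top b=1,\qquad \phi^\top q_j=0\ \text{ for all } j\in J .
\]
Let $\xi=(1,-\phi/L^2)$. Then $\xi^\top u_j=0$ for $j\in J$, and $\xi^\top f_i=-\phi^\top g_i/L$ for all $i$. Since $\|\xi\|\ge1$,
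\[
\lambda_{\min}(M(S))\le\xi^\top M(S)\,\xi\le\frac{kD\Delta^2}{L^2}\le1\le k-d+1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Take the instances of Lemma~\ref{lem:sparse} with $s+1<D^\epsilon$, and apply Lemma~\ref{lem:reduction} with $k=k(D+1)$. This takes polynomial time, because $D\le N$ and $k\le d^{O(1)}$. For every $S$ we have
\[
\frac1{\lambda_{\min}(M(S))}=\|M(S)^{-1}\|\le\tr M(S)^{-1}.
\]
Consider either the $A$- or the $E$-objective, with or without repetitions. The optimum is at most $\frac1{k-s-1}$ for a YES instance and at least $\frac1{k-d+1}$ for a NO instance. The ratio of these bounds is
\[
\frac{k-s-1}{k-d+1}>\frac{k-d^\epsilon}{k-d+1},
\]
so an approximation within the factor on the right distinguishes the two cases.

Starting instead from the instances with $s+1<\epsilon D$ gives the factor $\frac{k-\epsilon d}{k-d+1}$, without using Theorem~\ref{thm:HS}.
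\end{proof}

\end{document}
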